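\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,enumitem,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\title{A First Moment Proof of the Cooling Law and of the Existence of Blow Up Profiles for Anomalous Granular Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T.~Rey's theorem on inelastic hard spheres whose collision frequency is multiplied by a negative power of the energy. The theorem gives two-sided cooling laws and the existence of a self-similar solution. Our starting point is that the mean speed $M$ satisfies $M'\geq -M^2$, up to a change of time, by conservation of momentum and the triangle inequality. This bounds the energy from below. It also keeps a fixed point argument away from the Dirac mass, which produces the profile. The proof covers every restitution coefficient $e\in[0,1)$. It does not rely on the classical Haff's Law, on $L^p$ or entropy estimates, or on regularity of the gain operator.
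\end{abstract}

\section{Introduction}

The grains of a granular gas lose energy when they collide, so that an isolated gas cools down. P.K.~Haff \cite{Haff} predicted that the energy of inelastic hard spheres decays like $t^{-2}$. In the \emph{anomalous} model studied by T.~Rey \cite{Rey}, collisions are accelerated as the gas cools, and all the energy may be lost in finite time. This article gives an elementary proof of the main theorem of \cite{Rey}.

Let $d\geq2$ and let $e\in[0,1)$ be the restitution coefficient. Two grains with velocities $v,v_*\in\R^d$, colliding in the direction $\omega\in\Sph$, leave with velocities
\[
v'=v-\frac{1+e}{2}(u\cdot\omega)\,\omega,\qquad
v_*'=v_*+\frac{1+e}{2}(u\cdot\omega)\,\omega,\qquad u:=v-v_*.
\]
In particular,
\begin{equation}\label{micro}
v'+v_*'=v+v_*,\qquad
|v'|^2+|v_*'|^2-|v|^2-|v_*|^2=-\frac{1-e^2}{2}(u\cdot\omega)^2 .
\end{equation}
The cross section is a measurable function $b\geq0$ with $\int_{\Sph}b(\widehat u\cdot\omega)\,d\omega=1$, where $\widehat u=u/|u|$. For a test function $\psi$ we set
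\[
\delta\psi(v,v_*):=\frac12\int_{\Sph}\big(\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big)\,b(\widehat u\cdot\omega)\,d\omega,
\]
with $\delta\psi(v,v)=0$. The collision operator acts on a measure or a density $\mu$ by
\[
\langle Q(\mu),\psi\rangle:=\iint|u|\,\delta\psi\;d\mu\,d\mu_*,
\]
where $d\mu\,d\mu_*$ stands for $\mu(dv)\,\mu(dv_*)$. We write $M_k(\mu):=\int|v|^k\,d\mu$, so that $M_1$ is the \emph{mean speed} and $\E:=M_2$ the \emph{kinetic energy}. For a parameter $a\geq0$, the equation is
\begin{equation}\label{eq}
\partial_tf=\E(f)^{-a}\,Q(f),\qquad f(0,\cdot)=f_{in}.
\end{equation}
The classical model corresponds to $a=0$.

The upper bound on the energy is a well-known consequence of Jensen's inequality. The difficult points are the lower bound and the existence of a self-similar profile. For $a=0$, both were obtained by S.~Mischler and C.~Mouhot \cite{MM2} from uniform $L^p$ bounds in self-similar variables, which rest on the regularity theory of the gain operator. R.~Alonso and B.~Lods \cite{AL1} extended this proof of Haff's Law to variable restitution coefficients. The proof in \cite{Rey} takes both results of \cite{MM2} as inputs, and combines them with the moment inequalities of A.~Bobylev, I.~Gamba and V.~Panferov \cite{BGP} and an energy-dependent rescaling.

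Two simpler approaches to Haff's Law were given by Alonso and Lods in \cite{AL2}. The first uses the entropy (see also \cite{RT} for mixtures); for constant $e$ it yields in \cite{AL2} an algebraic lower bound, without the sharp exponent. The second compares $M_3$ with $\E^{3/2}$ under a weak inelasticity condition. Neither constructs a profile. The closest work to ours is that of R.~Alonso, V.~Bagland, Y.~Cheng and B.~Lods \cite{ABCL}, who obtained both the cooling rate and a profile for a one-dimensional model by moment methods. They develop a Cauchy theory for measures, find a stationary measure by a fixed point theorem for semigroups (as in \cite{GPV,MM2}), and show that it has a density.

Our argument rests on one observation. By \eqref{micro}, $|v'|+|v_*'|\geq|v+v_*|$, and for a centred probability measure this implies
\begin{equation}\label{key}
\langle Q(\mu),|v|\rangle\geq-M_1(\mu)^2 .
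\end{equation}
When $a=0$ it follows that $\E^{1/2}\geq M_1\geq(M_1(f_{in})^{-1}+t)^{-1}$, which is the difficult half of Haff's Law. Differential inequalities for the first moment are a familiar tool for ballistic aggregation \cite{EM}, where two momenta merge into their sum, and for ballistic annihilation \cite{BL,ABL}. Inequality \eqref{key} amounts to comparing a collision with such a merger. We are not aware of an earlier use of it for granular gases.

For the profile, we follow \cite{ABCL} in constructing a measure first and proving afterwards that it is a function. Thanks to \eqref{key}, two moments suffice to define an invariant set. We apply the fixed point theorem to a single Euler step, so no Cauchy theory for measures is needed.

\subsection{Functional Framework and Main Result}

Let $L^1_q$ be the space of functions integrable against $(1+|v|^2)^{q/2}$. Let $\mathcal G_1$ be the set of probability densities with zero momentum and energy $1$.

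\begin{definition}\label{defSol}
A \emph{solution} to \eqref{eq} with \emph{cooling time} $T_c\in(0,\infty]$ is a function $f\geq0$, of positive energy on $[0,T_c)$, such that
\begin{itemize}
\item $f\in\mathcal C([0,T];L^1_2)\cap L^\infty(0,T;L^1_3)$ for every $T<T_c$;
\item for all $\psi\in\mathcal C^1_c(\R^d)$ and $t<T_c$,
\begin{equation}\label{weak}
\int f(t)\,\psi\,dv=\int f_{in}\,\psi\,dv+\int_0^t\E(f(t'))^{-a}\,\langle Q(f(t')),\psi\rangle\,dt';
\end{equation}
\item if $T_c<\infty$, then $\E(f(t))\to0$ as $t\to T_c$.
\end{itemize}
\end{definition}

These are the solutions considered in \cite{Rey} (see Theorem~A.1 there), which come from the Cauchy theory of \cite{MMR}. By the $L^1_3$ bound and dominated convergence, \eqref{weak} extends to every continuous $\psi$ of at most quadratic growth, and $\int f(t)\psi\,dv$ is then locally Lipschitz on $[0,T_c)$. In particular, mass and momentum are conserved.

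\begin{theorem}\label{thmMain}
Let $e\in[0,1)$ and $a\geq0$, and set $\alpha=1/(2a-1)$ if $a\neq1/2$. Let $f$ be a solution to \eqref{eq} with $f_{in}\in L^1_3\cap\mathcal G_1$, and write $E(t)=\E(f(t))$. There are positive constants $C_1,\dots,C_7$, depending only on $e$, $b$, $a$ and $f_{in}$, for which the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $a<1/2$, then $T_c=\infty$ and
\[
(1+C_1t)^{2\alpha}\leq E(t)\leq(1+C_2t)^{2\alpha},\qquad t\geq0 .
\]
\item If $a=1/2$, then $T_c=\infty$ and
\[
\exp(-C_3t)\leq E(t)\leq\exp(-C_4t),\qquad t\geq0 .
\]
\item If $a>1/2$, then $T_c<\infty$ and, for $0\leq t<T_c$,
\begin{gather}
(1-C_5t)_+^{2\alpha}\leq E(t)\leq(1-C_6t)^{2\alpha},\label{super}\\
\big(C_6(T_c-t)\big)^{2\alpha}\leq E(t)\leq C_7\,(T_c-t)^{2\alpha}.\label{sharp}
\end{gather}
\end{enumerate}
In all cases there are a profile $G\in L^1_3\cap\mathcal G_1$ and a positive function $V\in\mathcal C^1([0,T_c))$ such that
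\[
F(t,v):=V(t)^d\,G(V(t)\,v)
\]
satisfies $\partial_tF=\E(F)^{-a}Q(F)$ and has the same cooling time $T_c$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Rey}, where it is also assumed that $f_{in}\in L^p$ for some $p>1$ and that $b$ lies between two positive constants. The lower bound in \eqref{super} is printed there without the positive part. It stands for the inequality $E^{1/(2\alpha)}\geq1-C_5t$, which gives no information after time $1/C_5$. The additional estimate \eqref{sharp} gives the rate up to the blow up. The second theorem of \cite{Rey}, which carries the stability result of \cite{MM3} for $e$ close to $1$ over to \eqref{eq}, is not considered here.
\end{remark}

\subsection{Plan of the Paper}

Subsection \ref{subPrel} proves \eqref{key}. The cooling laws are derived in Subsection \ref{subCool}, and the self-similar solution is constructed in Subsection \ref{subProf}. The Appendix states the textbook results that we use: the Schauder--Tychonoff theorem and basic facts on weak convergence.

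\section{Proof of Theorem \ref{thmMain}}

\subsection{Preliminary Results}\label{subPrel}

For $n\in\mathbb N\cup\{\infty\}$, let $r_n:=\min(|u|,n)$ and
\[
\langle Q_n(\mu),\psi\rangle:=\iint r_n\,\delta\psi\;d\mu\,d\mu_*,
\]
so that $Q_\infty=Q$. Finite values of $n$ are used only for the profile. We also set
\[
\beta:=\frac{1-e^2}{4}\int_{\Sph}(\widehat u\cdot\omega)^2\,b(\widehat u\cdot\omega)\,d\omega\in(0,1/4],
\]
which does not depend on $\widehat u$.

\begin{lemma}\label{lemMom}
Let $\mu$ be a probability measure with zero momentum and finite energy. Then $\iint|u|^2\,d\mu\,d\mu_*=2\E(\mu)$ and, for every $n\leq\infty$,
\[
\langle Q_n(\mu),|v|^2\rangle=-\beta\iint r_n\,|u|^2\,d\mu\,d\mu_*,
\qquad
\langle Q_n(\mu),|v|\rangle\geq-M_1(\mu)^2 .
\]
\end{lemma}

\begin{proof}
The first identity follows by expanding $|v-v_*|^2$, and the second from \eqref{micro}. For the inequality, put $S=|v|+|v_*|$ and $P=|v+v_*|\leq S$. Conservation of momentum gives $|v'|+|v_*'|\geq P$. Since $0\leq r_n\leq S+P$,
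\[
\frac{r_n}{2}\big(|v'|+|v_*'|-|v|-|v_*|\big)\geq-\frac{(S+P)(S-P)}{2}=v\cdot v_*-|v|\,|v_*| .
\]
Integrate against $b\,d\omega\,d\mu\,d\mu_*$. The term $v\cdot v_*$ has integral zero.
\end{proof}

\subsection{Anomalous Cooling Process}\label{subCool}

Set
\[
M(t):=M_1(f(t)),\qquad y(t):=E(t)^{-1/2},\qquad s(t):=\int_0^tE(t')^{-a}\,dt'.
\]
The function $s$ is the change of time underlying the rescaling of \cite{Rey}. These three functions are locally Lipschitz on $[0,T_c)$, with $M>0$, $y(0)=1$ and $s'=y^{2a}$. By Lemma \ref{lemMom} and Jensen's inequality, almost everywhere,
\[
M'\geq-M^2\,s',\qquad
E'=-\beta\,s'\iint|u|^3ff_*\,dv\,dv_*\leq-\beta\,(2E)^{3/2}\,s'.
\]
Hence $(1/M)'\leq s'$ and $y'\geq\beta s'$. Since $M\leq E^{1/2}$, we obtain the central estimate
\begin{equation}\label{haff}
1+\beta\,s(t)\;\leq\;y(t)\;\leq\;\frac1{M(t)}\;\leq\;\frac1{M(0)}+s(t).
\end{equation}

It remains to express \eqref{haff} in terms of $t$. The bounds of the theorem are equalities at $t=0$, so we first note that for some $K\geq1$,
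\begin{equation}\label{Z}
y(t)\leq Z(t):=1+K\,s(t),\qquad 0\leq t<T_c .
\end{equation}
Indeed, $s(t)\geq t$ because $y\geq1$. Fix $t_0\in(0,T_c)$. On $[0,t_0]$, \eqref{Z} holds once $K$ exceeds the Lipschitz constant of $y$. For $t\geq t_0$, it follows from \eqref{haff} once $K\geq1+1/(t_0M(0))$. (Remark \ref{remK} gives an explicit $K$ in terms of $f_{in}$.)

Consider the increasing function
\[
\Phi(z):=\int_1^zx^{-2a}\,dx=
\begin{cases}\alpha\,(1-z^{-1/\alpha})&\text{if }a\neq1/2,\\ \log z&\text{if }a=1/2.\end{cases}
\]
We have $y'\geq\beta y^{2a}$ and $Z'=Ky^{2a}\leq KZ^{2a}$, that is,
\begin{equation}\label{Phi}
\frac{d}{dt}\Phi(y)\geq\beta,\qquad\frac{d}{dt}\Phi(Z)\leq K .
\end{equation}
Integrating from $0$ and using \eqref{Z}, we get
\begin{equation}\label{final}
\beta\,t\leq\Phi\big(E(t)^{-1/2}\big)\leq K\,t,\qquad0\leq t<T_c .
\end{equation}
If $a\leq1/2$, then $\Phi(\infty)=\infty$, so $E$ cannot tend to zero in finite time and $T_c=\infty$. If $a>1/2$, then $\Phi<\alpha$, so $T_c\leq\alpha/\beta$. Solving \eqref{final} for $E$ gives (i), (ii) and \eqref{super}, with
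\[
C_1=C_5=K/|\alpha|,\qquad C_2=C_6=\beta/|\alpha|,\qquad C_3=2K,\qquad C_4=2\beta .
\]

Finally, if $a>1/2$, both $y$ and $Z$ tend to infinity at $T_c$. Integrating \eqref{Phi} from $t$ to $T_c$ gives
\[
\alpha\,y^{-1/\alpha}\geq\beta\,(T_c-t),\qquad\alpha\,Z^{-1/\alpha}\leq K\,(T_c-t).
\]
Since $y\geq(\beta/K)Z$ by \eqref{haff}, this proves \eqref{sharp} with $C_7=(K/\beta)^2\,C_5^{2\alpha}$.

\begin{remark}\label{remK}
One can take $K=(N+2)^4$ with $N=M_3(f_{in})$, so the stated dependence of the constants does not require uniqueness of solutions. This follows from a classical computation of Povzner type. The function $\varphi(x)=x\min(\sqrt x,R)$ is nondecreasing and superadditive. With $\psi(v)=\varphi(|v|^2)$, $x=|v|^2$ and $z=|v_*|^2$, \eqref{micro} gives
\begin{align*}
2\,\delta\psi&\leq\varphi(x+z)-\varphi(x)-\varphi(z)\\
&\leq x\big(\sqrt{x+z}-\sqrt x\big)+z\big(\sqrt{x+z}-\sqrt z\big)\leq\frac{2xz}{\sqrt{x+z}} .
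\end{align*}
As $|u|\leq2\sqrt{x+z}$, we get $\langle Q(f),\psi\rangle\leq2E^2\leq2$. Letting $R\to\infty$ in \eqref{weak} yields $M_3(f)\leq N+2s$. Also $1/M(0)\leq N$ by the Cauchy--Schwarz inequality, so $y\leq N+s$. This implies \eqref{Z} when $s\geq1$. While $s\leq1$, \eqref{Z} follows from $y'\leq4\beta\,y^3M_3(f)\,s'\leq(N+2)^4s'$.
\end{remark}

\subsection{Self-similar Solutions}\label{subProf}

We call a measure \emph{radial} if it is invariant under the orthogonal group. Set $A:=2/\beta\geq8$ and
\[
\K:=\big\{\mu\text{ radial probability measure on }\R^d:\ M_1(\mu)\geq1,\ \E(\mu)\leq A^2\big\}.
\]
This set is convex and contains the uniform measure on the unit sphere. It is weakly compact by Proposition \ref{propWeak}. Its elements have zero momentum and satisfy $M_1\leq A$.

We shall use that $\delta\psi$ is continuous when $\psi$ is. Off the diagonal $v=v_*$, this holds because rotations act continuously on $L^1(\Sph)$. On the diagonal, it follows from $|v'-v|=|v_*'-v_*|\leq|u|$. Note also that $|\delta\psi|\leq2\|\psi\|_\infty$.

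\begin{proposition}\label{propMeas}
There is $\mu\in\K$ with $M_3(\mu)\leq A^3$ such that
\begin{equation}\label{stat}
\langle Q(\mu),\psi\rangle=-\int v\cdot\nabla\psi\;d\mu\qquad\text{for all }\psi\in\mathcal C^1_c(\R^d).
\end{equation}
\end{proposition}

\begin{proof}
Take an integer $n\geq A+1$ and set $h=1/n$. For $\mu\in\K$, the measure $\mu+hQ_n(\mu)$ is radial and has mass $1$. It is nonnegative, because $hr_n\leq1$ makes the loss part of $hQ_n(\mu)$ at most $\mu$. Let $T_n\mu$ be its image under the dilation $v\mapsto v/(1-h)$. For bounded continuous $\psi$, the quantity $\int\psi\,d(T_n\mu)$ is the integral of a fixed bounded continuous function against $\mu\otimes\mu$. Hence $T_n$ is weakly continuous.

We check that $T_n$ maps $\K$ into itself. Write $M=M_1(\mu)\in[1,n-1]$ and $E=\E(\mu)$. By Lemma \ref{lemMom},
\[
(1-h)\,M_1(T_n\mu)\geq M-hM^2=1-h+(M-1)\big(1-h(M+1)\big)\geq1-h .
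\]
Next, $r_n|u|^2\geq A|u|^2-A^3$, as one sees by separating the cases $|u|\geq A$ and $|u|<A$. Using Lemma \ref{lemMom} again, with $\beta A=2$ and $4h\leq1$,
\[
(1-h)^2\,\E(T_n\mu)\leq E-h\beta\,(2AE-A^3)=(1-4h)E+2hA^2\leq(1-2h)A^2\leq(1-h)^2A^2 .
\]
Thus $T_n\mu\in\K$, and Theorem \ref{thmST} provides a fixed point $\mu_n\in\K$. The equation $T_n\mu_n=\mu_n$ reads
\begin{equation}\label{disc}
\langle Q_n(\mu_n),\psi\rangle=\int\frac{\psi((1-h)v)-\psi(v)}{h}\;d\mu_n
\end{equation}
for all continuous $\psi$ of at most quadratic growth.

Along a subsequence, $\mu_n$ converges weakly to some $\mu\in\K$. Let $\psi\in\mathcal C^1_c$. The difference quotient in \eqref{disc} converges uniformly to $-v\cdot\nabla\psi$. Since $0\leq|u|-r_n\leq|u|^2/n$, the left side differs from $\langle Q(\mu_n),\psi\rangle$ by at most $4A^2\|\psi\|_\infty/n$. Moreover, $\langle Q(\mu_n),\psi\rangle\to\langle Q(\mu),\psi\rangle$ by Proposition \ref{propWeak}. This proves \eqref{stat}.

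Finally, $\psi=|v|^2$ in \eqref{disc} gives, for $k\leq n$,
\[
\iint r_k|u|^2\,d(\mu_n\otimes\mu_n)\leq\iint r_n|u|^2\,d(\mu_n\otimes\mu_n)=\frac{2-h}{\beta}\,\E(\mu_n)\leq A^3 .
\]
Letting $n\to\infty$ and then $k\to\infty$, we find $\iint|u|^3\,d\mu\,d\mu_*\leq A^3$. Jensen's inequality in $v_*$ gives $M_3(\mu)\leq A^3$.
\end{proof}

\begin{lemma}\label{lemDens}
The measure $\mu$ of Proposition \ref{propMeas} has a density $g$.
\end{lemma}

\begin{proof}
Given $0\leq\varphi\in\mathcal C_c((0,\infty))$, apply \eqref{stat} to $\psi(v)=\int_{|v|}^\infty\varphi(\rho)\,d\rho$:
\[
\int|v|\,\varphi(|v|)\,d\mu=\langle Q(\mu),\psi\rangle\leq2\|\psi\|_\infty\iint|u|\,d\mu\,d\mu_*\leq4A\int_0^\infty\varphi(\rho)\,d\rho .
\]
The law of $|v|$ under $\mu$ is therefore absolutely continuous on $(0,\infty)$. As $\mu$ is radial, it is the sum of a function $g\in L^1$ and an atom of mass $\theta\geq0$ at the origin.

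Now apply \eqref{stat} to $\psi(v)=\chi(v/\varepsilon)$, where $\chi\in\mathcal C^1_c$ and $\chi(0)=1$. As $\varepsilon\to0$, we have $\psi\to\mathbf 1_{\{0\}}$ and $v\cdot\nabla\psi\to0$, pointwise and boundedly. Hence $\langle Q(\mu),\mathbf 1_{\{0\}}\rangle=0$, that is,
\[
\theta\,M_1(\mu)=\frac12\int_{\Sph}\iint|u|\,\big(\mathbf 1_{v'=0}+\mathbf 1_{v_*'=0}\big)\,b(\widehat u\cdot\omega)\,d\mu\,d\mu_*\,d\omega .
\]
Fix $\omega$. If $v'=0$, then $(1-e)\,v\cdot\omega+(1+e)\,v_*\cdot\omega=0$. Both coefficients are nonzero, so once either velocity is fixed, the other lies in a hyperplane. This event is thus negligible when at least one of the two velocities is distributed according to $g$. The same holds for $v_*'=0$. When both velocities are at the origin, $|u|=0$. The right side therefore vanishes, and $M_1(\mu)\geq1$ gives $\theta=0$.
\end{proof}

We can now finish the proof of Theorem \ref{thmMain}. Let $\lambda:=\E(g)^{1/2}$ and $G(v):=\lambda^dg(\lambda v)$, so that $G\in L^1_3\cap\mathcal G_1$. For a positive $\mathcal C^1$ function $V$, the density $F(t,v)=V^dG(Vv)$ is continuous in time with values in $L^1_3$, and $\E(F)=V^{-2}$. For $\psi\in\mathcal C^1_c$, the change of variables $w=\lambda Vv$ and \eqref{stat} give
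\[
\frac{d}{dt}\int F\psi\,dv=-\frac{V'}{V}\int F\;v\cdot\nabla\psi\,dv,\qquad
\langle Q(F),\psi\rangle=-\frac{1}{\lambda V}\int F\;v\cdot\nabla\psi\,dv .
\]
Hence $\partial_tF=\E(F)^{-a}Q(F)$ as soon as $V'=V^{2a}/\lambda$. We take
\[
V(t)=
\begin{cases}
\big(1+(1-2a)\,t/\lambda\big)^{-\alpha}&\text{if }a<1/2,\\[2pt]
\exp(t/\lambda)&\text{if }a=1/2,\\[2pt]
\big((2a-1)(T_c-t)/\lambda\big)^{-\alpha}&\text{if }a>1/2.
\end{cases}
\]
In each case $V\in\mathcal C^1([0,T_c))$ and $V(t)\to\infty$ as $t\to T_c$. This completes the proof. \qed

\section*{Summary and Perspectives}

The three cooling laws and the existence of a blow up profile all follow from Lemma \ref{lemMom}. Dissipation bounds the energy from above, and conservation of momentum bounds the mean speed from below. The method does not give the smoothness or the pointwise tail bounds of the profile proved in \cite{MM2}, which Theorem \ref{thmMain} does not require.

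Inequality \eqref{key} does not involve the restitution coefficient, and it remains true when $e$ depends on the impact velocity. For viscoelastic spheres the resulting lower bound of order $t^{-2}$ is not optimal. However, Alonso and Lods \cite{AL1,AL2} showed for such models that any algebraic lower bound can be improved to the optimal one, so \eqref{key} may also serve as the first step of their argument.

\appendix
\section{Some Classical Results}

\begin{theorem}[Schauder--Tychonoff, {\cite[Theorem 5.28]{Rudin}}]\label{thmST}
Every continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theorem}

We apply this in the space of finite signed measures on $\R^d$, with the weak topology given by bounded continuous functions. On probability measures this topology is metrizable. The next statement collects Prokhorov's theorem and the usual consequences of uniform integrability.

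\begin{proposition}[{see \cite[Chapter 1]{Bill}}]\label{propWeak}
A sequence of probability measures $\mu_n$ on $\R^d$ with $\sup_n\E(\mu_n)<\infty$ has a subsequence converging weakly to a probability measure $\mu$. Along this subsequence, for continuous $H$ on $\R^d\times\R^d$:
\begin{enumerate}[label=(\roman*)]
\item if $|H|\leq C(1+|v|+|v_*|)$, then $\iint H\,d(\mu_n\otimes\mu_n)\to\iint H\,d(\mu\otimes\mu)$;
\item if $H\geq0$, then $\iint H\,d(\mu\otimes\mu)\leq\liminf_n\iint H\,d(\mu_n\otimes\mu_n)$.
\end{enumerate}
\end{proposition}

\end{document}
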